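\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nada}[theorem]{}
\newtheorem{notandrem}[theorem]{Notation and Remarks}

\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\P{\mathbf P}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\bs{\backslash}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Iso}{Iso}

\title[What the Hodge spectra do reveal]
{Singularities of Riemannian orbifolds: What the Hodge spectra do reveal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
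A closed manifold of constant sectional curvature, of any dimension, never has
the same spectra on $0$-, $1$- and $2$-forms as an orbifold with singular
points. No assumption is made on the metric of the orbifold. The same holds for
manifolds of constant scalar curvature of dimension at most five and, if
$3$-forms are added, for Einstein manifolds of dimension at most seven. Among
orbifolds that are locally products of space forms, the Hodge spectra detect
singularities in every dimension, although the heat invariants on functions
do not.
\end{abstract}

\maketitle

Can a Riemannian orbifold with singular points have the same spectrum as a
smooth manifold? Gordon and Rossetti \cite{GR} showed that it can when the
spectrum is that of the Hodge Laplacian in the middle degree, and they asked
what happens for functions. Gittins, Gordon, Khalile, Membrillo Solis, Sandoval
and Stanhope \cite{G1} asked what happens when several degrees are used
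together. They proved that the $0$- and $1$-spectra detect a singular set of
codimension at most three. (Throughout, orbifolds and manifolds are closed and
connected. Two of them are \emph{$p$-isospectral} if their Hodge Laplacians on
$p$-forms have the same spectrum.)

The difficulty begins in codimension four. A singular stratum of even
codimension contributes to the same powers of $t$ in the heat expansion as the
curvature does, and from codimension four on there are enough curvature
integrals to imitate it. In this article we separate the two contributions for
several classes of metrics. Our first result makes no assumption at all on the
orbifold.

\begin{teorA}
Let $M$ be a Riemannian manifold and let $\O$ be a Riemannian orbifold that is
$p$-isospectral to $M$ for $p=0,1,2$.
\begin{itemize}
\item[(i)] If $M$ has constant sectional curvature, then $\O$ has no singular
points.
\item[(ii)] If $M$ has constant scalar curvature, then every singular stratum
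of $\O$ has codimension at least $6$.
\item[(iii)] If $M$ is Einstein and $\O$ is also $3$-isospectral to $M$, then
every singular stratum of $\O$ has codimension at least $8$.
\end{itemize}
\end{teorA}

Thus the Hodge spectra distinguish each of the following from every orbifold
with singularities:
\begin{itemize}
\item spherical, flat and hyperbolic manifolds of any dimension;
\item manifolds of constant scalar curvature, in particular locally homogeneous
manifolds, of dimension at most five;
\item Einstein manifolds of dimension at most seven, among them Calabi--Yau
threefolds and manifolds with holonomy $G_2$.
\end{itemize}

Our second result concerns spaces that are \emph{locally products of space
forms}, that is, quotients $\Gamma\bs X$ of a Riemannian product $X$ of a
Euclidean space, round spheres and real hyperbolic spaces. The number of
factors, their dimensions and their curvatures are arbitrary, and $\Gamma$ need
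not preserve the factors.

\begin{teorB}
Suppose that an orbifold $\O$ and a manifold $M$ are each locally a product of
space forms. If they are $p$-isospectral for all $p$, then they are locally
isometric and $\O$ has no singular points.
\end{teorB}

In this class curvature really can imitate singularities. We will exhibit a
singular orbifold and a manifold, both locally products of two five-spheres and
a line, whose heat expansions on functions agree to all orders. Accordingly,
the proof of Theorem B does not compare heat invariants one at a time. It
splits the whole divergent expansion, in a canonical way, into terms with
distinct exponential factors, and reads the factors of $X$ from a Newton
polygon.

These results fall short of a full answer. We do not decide whether the
$0$-spectrum alone always detects singularities of connected orbifolds, nor
whether all the Hodge spectra together do so for arbitrary metrics.

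We close the introduction with some earlier work. The heat expansion for
orbifolds is due to Donnelly \cite{D1}, Donnelly and Patodi \cite{DP}, Dryden,
Gordon, Greenwald and Webb \cite{DGGW}, and \cite{G1}. By \cite{DGGW} and
\cite{RS}, the $0$-spectrum detects primary strata of odd codimension and hence
local orientability. It also separates an orbifold from a manifold with the
same homogeneous cover (\cite{GR} and its correction), or with an isospectral
finite cover (Sutton \cite{Su}). Linowitz and Meyer \cite{LM} treat
nonpositively curved locally symmetric spaces of simple groups, conditionally
in higher rank. Individual degrees are studied in \cite{G2}. For manifolds,
Patodi \cite{P} proved that the $0$-, $1$- and $2$-spectra recognize constant
scalar curvature, the Einstein condition and constant curvature, and Donnelly
\cite{D2} applied the third heat invariant to Einstein symmetric spaces.
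Theorem A follows their method. The new point there is that suitable
combinations of heat invariants have a definite sign on every possible isotropy
element.

\section{Heat invariants in all degrees at once}

\begin{notandrem}
Let $\O$ be an $n$-dimensional Riemannian orbifold and set
$$Z_\O(u,t)=\sum_{p=0}^n u^p\,\Tr e^{-t\Delta_p}.$$

(i) For a singular stratum $N$ of codimension $k_N$, let $\Iso^{\max}(N)$ be the
set of elements of the isotropy group $\Iso(N)\subset O(n)$ whose fixed space
has the dimension of $N$. The stratum is \emph{primary} if this set is
non-empty. Strata of minimal codimension are primary. The \emph{codimension of
the singular set} is this minimal codimension, or $\infty$ if $\O$ is a
manifold.

(ii) By \cite[Theorem 3.15]{G1}, and \cite{DGGW} for $p=0$, as $t\downarrow0$,
\begin{equation}\label{heat}
(4\pi t)^{n/2}Z_\O\sim\int_\O\kappa_1+\sum_N\ \sum_{\gamma\in\Iso^{\max}(N)}
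\frac{(4\pi t)^{k_N/2}}{|\Iso(N)|}\int_N\kappa_\gamma .
\end{equation}
Here each $\kappa_\gamma(u,t)$ is a power series in $t$. Its coefficient of
$t^j$ is a universal polynomial of weight $2j$ in the curvature and its
covariant derivatives, with coefficients depending on $\gamma$ and $u$. If
$\gamma^\perp$ is the restriction of $\gamma$ to the normal space, then
\begin{equation}\label{lead}
\kappa_\gamma(u,0)=\frac{\det(1+u\gamma)}{|\det(1-\gamma^\perp)|}.
\end{equation}
The same densities give the expansion of $\Tr(\gamma^*e^{-t\Delta_p})$ for an
isometry $\gamma$ of a closed manifold \cite{D1}, \cite{DP}. They are
multiplicative under Riemannian products.

(iii) At $u=0$ the expression \eqref{lead} is positive. Hence an orbifold that
is $0$-isospectral to a manifold has no primary stratum of odd codimension
\cite[Theorem 5.1]{DGGW}. It also has the same dimension and volume as the
manifold.
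\end{notandrem}

It is convenient to use the variable $y=u/(1+u)^2$. The coefficient of $t^j$ in
$\int_\O\kappa_1$ has the form $(1+u)^nA_j(\O)$, where $A_j(\O)$ is a polynomial
of degree at most $j$ in $y$ whose coefficients are curvature integrals given
by formulas independent of $n$. Indeed, taking the product with a circle
multiplies the density by $1+u$, and the invariants of weight $2j$ are the same
in all dimensions $n\ge2j$ (see \cite{Gi}). In dimension $2j$ the density is a
palindromic polynomial of degree $2j$ in $u$, by Hodge duality. Writing $s$ for
the scalar curvature, Patodi's formulas \cite{P} become
\begin{align}
A_1={}&\big(\tfrac16-y\big)\int s,\label{A1}\\
A_2={}&\big(\tfrac1{180}-\tfrac y{12}+\tfrac{y^2}2\big)\int|R|^2
+\big(-\tfrac1{180}+\tfrac y2-2y^2\big)\int|\Ric|^2\label{A2}\\
&+\big(\tfrac1{72}-\tfrac y6+\tfrac{y^2}2\big)\int s^2.\notag
\end{align}

\begin{lemma}\label{basic}
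Let $\O$ be $p$-isospectral to a manifold $M$ for $p=0,\dots,j$, and suppose
that the singular set of $\O$ has codimension at least $2j$. Then
$$A_j(M)=A_j(\O)+S_j,$$
where $S_j$ is a linear combination, with positive coefficients, of polynomials
$$(b_1-y)\cdots(b_j-y),\qquad b_i\ge\tfrac14 .$$
The combination is empty exactly when the codimension exceeds $2j$.
\end{lemma}

\begin{proof}
Let $N$ have codimension $2j$ and let $\gamma\in\Iso^{\max}(N)$. Then
$\gamma^\perp$ is a sum of plane rotations through angles
$\theta_1,\dots,\theta_j\in(0,\pi]$. Set $b_i=(2-2\cos\theta_i)^{-1}$. Since
$$\frac{1+2u\cos\theta_i+u^2}{2-2\cos\theta_i}=(1+u)^2(b_i-y),$$
the expression \eqref{lead} equals $(1+u)^n\prod(b_i-y)$. Comparing the
coefficients of $t^j$ in \eqref{heat} gives the asserted identity modulo
$u^{j+1}$. Both sides are polynomials of degree at most $j$ in $y=u+O(u^2)$, so
they are equal.
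\end{proof}

\section{Manifolds of constant curvature and Einstein manifolds}

In this section we prove Theorem A. We write $f_i$ for the coefficient of $y^i$
in a polynomial $f$. By 1.1(iii), the singular set of $\O$ is empty or has even
codimension.

\begin{nada}{\bf Codimension two.}\label{two}
This case is contained in \cite{G1}. The linear form $f\mapsto6f_0+f_1$ vanishes
on \eqref{A1} and takes the value $6b_1-1>0$ on $b_1-y$. By Lemma \ref{basic},
$\O$ has no stratum of codimension two, and $\int_\O s=\int_Ms$.
\end{nada}

\begin{proposition}\label{four}
Let $\O$ be $p$-isospectral to $M$ for $p=0,1,2$, and suppose that $n\geq4$ and
that $M$ has constant scalar curvature. Then $\O$ has the same constant scalar
curvature, its singular set has codimension at least six, and
$$\int_\O|\Ric|^2=\int_M|\Ric|^2,\qquad \int_\O|R|^2=\int_M|R|^2 .$$
\end{proposition}

\begin{proof}
Let $\psi(f)=60f_0-6f_1-\frac53f_2$. On the three polynomials in \eqref{A2} it
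takes the values $0,0,1$, so $\psi(A_2)=\int s^2$. On the other hand,
$$\psi\big((b_1-y)(b_2-y)\big)=60b_1b_2+6(b_1+b_2)-\tfrac53
\ge\tfrac{15}4+3-\tfrac53>0 .$$
By Lemma \ref{basic}, \ref{two} and the Cauchy--Schwarz inequality,
$$\int_\O s^2+\psi(S_2)=\int_Ms^2=\frac{(\int_Ms)^2}{\vol(M)}
=\frac{(\int_\O s)^2}{\vol(\O)}\le\int_\O s^2 .$$
Hence $S_2$ is empty and $s$ is constant on $\O$. Now $A_2(\O)=A_2(M)$, and the
three polynomials in \eqref{A2} are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem A(i) and (ii)]
For $n\le3$ both statements follow from \ref{two}. For $n\ge4$, statement (ii)
is part of Proposition \ref{four}. Suppose that $M$ has constant curvature. The
pointwise inequality $|R|^2\ge2s^2/n(n-1)$ is an equality only for curvature
tensors of constant sectional curvature. By Proposition \ref{four}, $\O$
therefore has the same constant curvature as $M$. The volumes agree, so
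$\int_\O\kappa_1=\int_M\kappa_1$ to all orders in $t$. Thus the sum over the
strata in \eqref{heat} vanishes at $u=0$. If there were singular points, its
leading coefficient would be positive.
\end{proof}

For Einstein metrics we need some information about $A_3$. It can be obtained
from examples, without the general formula.

\begin{lemma}\label{A3}
Let $\phi(f)=f_3-120f_1$. For an $n$-dimensional orbifold with $\Ric=\lambda g$,
the number $\phi(A_3)$ depends only on $n$, $\lambda$, the volume and
$\int|R|^2$.
\end{lemma}

\begin{proof}
Let $\hat R=\sum R_{ijkl}R_{klab}R_{abij}$, with the sign chosen so that
$\hat R=4n(n-1)$ on the unit sphere. For an Einstein metric, every invariant of
weight six is, up to a divergence, a combination of $\lambda^3$,
$\lambda|R|^2$, $\hat R$ and $|\nabla R|^2$. The only other cubic contraction
is eliminated by the Lichnerowicz formula for $\Delta|R|^2$; see \cite{Sa}.
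Hence
$$A_3=P(y)\int\hat R+Q(y)\int|\nabla R|^2+\lambda\,B(y),$$
where $P$ and $Q$ are universal and $B$ depends only on the data in the
statement. We must show that $\phi(P)=\phi(Q)=0$.

To find $P$ we use spheres. In the notation of \ref{sphere} below, the
multiplicities of the coexact eigenvalues are $x^2$ and $2(x^2-1)$ on $S^3$ for
$p=0,1$. On $S^5$ they are $x^2(x^2-1)/12$, $x^2(x^2-4)/3$ and
$(x^2-1)(x^2-4)/2$ for $p=0,1,2$. By Poisson summation, and by the classical
expansion for $S^2$, the series $\kappa_1/(1+u)^n$ of the unit spheres are
\begin{align*}
S^2:&\quad 1+\tfrac13t+\tfrac1{15}t^2+\tfrac4{315}t^3+\dots-2yt,\\
S^3:&\quad (1-2y)e^t+2y(1-2t),\\
S^5:&\quad (1-4y+2y^2)e^{4t}(1-\tfrac23t)+4y(1-2y)e^t(1-\tfrac83t)\\
&\qquad+6y^2(1-\tfrac{10}3t+\tfrac{16}3t^2).
\end{align*}
The coefficients of $t^3$ in their logarithms are
\begin{align*}
L_2&=\tfrac8{2835}-\tfrac4{45}y+\tfrac43y^2-\tfrac83y^3,\\
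L_3&=-\tfrac73y+30y^2-72y^3,\\
L_5&=-\tfrac8{81}-\tfrac{374}9y+\tfrac{1660}3y^2-\tfrac{4400}3y^3 .
\end{align*}
Scale each sphere so that $\Ric=g$, and compare $(S^5)^4\times(S^2)^5$ with
$(S^3)^{10}$. Both have dimension $30$ and $|R|^2=30$, while $\hat R$ equals
$45$ and $30$ respectively. Their series agree through order $t^2$. The
difference of the coefficients of $t^3$ can therefore be computed from the
logarithms, which gives $15P=\frac4{64}L_5+5L_2-\frac{10}8L_3$. That is,
$$P=\tfrac1{1890}-\tfrac1{120}y+\tfrac14y^2-y^3,$$
and $\phi(P)=0$.

To treat $Q$ we use a Ricci-flat K\"ahler metric on a $K3$ surface. The
canonical bundle has a parallel section, so Hodge theory shows that the
non-zero spectrum on $p$-forms consists of $\binom4p$ copies of the non-zero
spectrum on functions. Harmonic forms affect only $A_2$, and so $A_3$ is a
constant polynomial. As $\lambda=0$, we obtain
$0=\phi(A_3)=\phi(Q)\int|\nabla R|^2$. The integral is non-zero because a
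Ricci-flat locally symmetric space is flat. Hence $\phi(Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem A(iii)]
By (ii) we may assume $n\ge6$. Proposition \ref{four} and the inequality
$|\Ric|^2\ge s^2/n$ show that $\O$ is Einstein, with the same constant, volume
and $\int|R|^2$ as $M$. Lemmas \ref{basic} and \ref{A3} now give $\phi(S_3)=0$.
But
$$\phi\big((b_1-y)(b_2-y)(b_3-y)\big)=120(b_1b_2+b_1b_3+b_2b_3)-1>0 .$$
Hence there is no stratum of codimension six.
\end{proof}

\section{Products of space forms}

The heat series of a sphere contains factors $e^{st}$, where $s$ depends on the
degree of the forms. Singular strata contribute terms of the same kind, but
multiplied by positive powers of $t$. To exploit this we must show that the
exponentials can be recovered from the power series, which in general diverges.

\begin{definition}
Let $\Sigma=\{t\ne0:-\pi/4<\arg t<5\pi/4\}$. Call $G=\sum G_kt^k\in\C[[t]]$
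\emph{tame} if there is a holomorphic function $\hat G$ on $\Sigma$, bounded by
a polynomial in $|t|$, and there are constants $C,B$ such that
\begin{equation}\label{gevrey}
\Big|\hat G(t)-\sum_{k<K}G_kt^k\Big|\le CB^KK!\,|t|^K
\end{equation}
for all $K$ and all $t\in\Sigma$ near $0$. Let $\A$ be the set of $G$ such that
both $G(t)$ and $G(-t)$ are tame. Let $\E\subset\C[[t]]$ consist of the finite
sums $\sum G_s(t)e^{st}$ with $s\in\R$ and $G_s\in\A$.
\end{definition}

Estimates of the form \eqref{gevrey} are preserved by sums and products. So
$\A$ and $\E$ are algebras. They contain the polynomials and are stable under
$t\mapsto ct$ for real $c\ne0$.

\begin{lemma}\label{indep}
If $\sum G_s(t)e^{st}=0$ in $\C[[t]]$, with $G_s\in\A$, then every $G_s$ is
zero.
\end{lemma}

\begin{proof}
The function $\sum\hat G_s(t)e^{st}$ satisfies \eqref{gevrey} with the zero
series on a sector of opening greater than $\pi$. By Watson's uniqueness theorem
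(see \cite{Ba}) it vanishes identically. Suppose that some $\hat G_s$ is
non-zero, and take the largest such $s$. Then $\hat G_s$ decays exponentially
along the positive real axis. For large $m$ the function
$F=\hat G_s/(t+i)^m$ is bounded and holomorphic in the upper half plane. A
non-zero function of this kind satisfies
$\int_\R(1+t^2)^{-1}\log|F(t)|\,dt>-\infty$, which contradicts the decay.
\end{proof}

Let $\C[z^\R]$ be the integral domain of finite sums $\sum c_sz^s$ with
$s\in\R$. By the lemma there is a well-defined ring homomorphism
$$\iota:\E[u]\to\C[z^\R][u][[t]],\qquad u^pG(t)e^{st}\mapsto u^pG(t)z^s .$$

\begin{lemma}\label{theta}
Let $0<\rho\le1$, let $m\ge0$ be an integer and let $\omega$ be a root of unity.
The asymptotic series of $\sum_{l\ge0}\omega^l(l+\rho)^me^{-t(l+\rho)^2}$ is the
sum of a multiple of $t^{-(m+1)/2}$ and an element of $\A$.
\end{lemma}

\begin{proof}
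Let $L(\sigma)=\sum\omega^l(l+\rho)^{-\sigma}$, continued meromorphically. Let
$\delta=1$ if $\omega=1$, and $\delta=0$ otherwise. By the Mellin transform, the
series is $\frac\delta2\Gamma(\frac{m+1}2)t^{-(m+1)/2}+G$, where
$$G=\sum_{k\geq0}L(-m-2k)\frac{(-t)^k}{k!}.$$
Consider
$$f(\xi)=\Big(-i\frac d{d\xi}\Big)^m
\Big(\frac{e^{i\rho\xi}}{1-\omega e^{i\xi}}+\frac\delta{i\xi}\Big)
=\sum_{k\geq0}L(-m-k)\frac{(i\xi)^k}{k!}.$$
This function is holomorphic at $0$ and off the real axis. Because
$0<\rho\le1$, it is uniformly bounded on the lines $e^{i\beta}\R$ with
$\pi/16\le\beta\le15\pi/16$. For $-\pi/4\le\arg t\le9\pi/4$ choose such a
$\beta$ with $|\arg t-2\beta|\le3\pi/8$, and set
$$\hat G(t)=(4\pi t)^{-1/2}\int_{e^{i\beta}\R}f(\xi)e^{-\xi^2/4t}\,d\xi .$$
By Cauchy's theorem this does not depend on $\beta$. It is holomorphic and
bounded. On these lines $f$ differs from its Taylor polynomial of degree $2K-1$
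by at most $CB^K|\xi|^{2K}$, and the Gaussian average of $\xi^{2k}$ is
$(2k)!\,t^k/k!$. This gives \eqref{gevrey} for $G$. The range of $\arg t$ covers
both $\Sigma$ and $-\Sigma$, so $G\in\A$.
\end{proof}

\begin{nada}{\bf Forms on spheres.}\label{sphere}
Let $n\ge2$ and $0\le p\le n-1$, and put $j_p=\frac{n-1}2-p$. The eigenvalues on
coexact $p$-forms of the unit sphere $S^n$ are
$$x^2-j_p^2,\qquad x=l+\tfrac{n-1}2,\quad l\ge1 .$$
The eigenspace is the $O(n+1)$-module of traceless tensors of shape
$(l,1,\dots,1)$, with $p$ ones \cite{IT}. Its character $\chi_{p,l}$ is given by
the orthogonal Jacobi--Trudi determinant $\det(h_{\mu_a-a+b}-h_{\mu_a-a-b})$,
where $\mu$ is the shape and $\sum h_k(g)w^k=\det(1-wg)^{-1}$; see \cite{KT}.
Only the first row of this determinant depends on $l$. Hence, for $g$ of finite
order and $l$ large, $\chi_{p,l}(g)$ is a linear combination of the functions
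$x^m\omega^l$ with $\omega$ a root of unity.
\end{nada}

\begin{proposition}\label{dens}
Let $X$ be a product of space forms.
\begin{itemize}
\item[(i)] For every isometry $\gamma$ of finite order fixing a point of $X$,
the density $\kappa_\gamma$ lies in $\E[u]$.
\item[(ii)] If $X$ is a space form of dimension $n\ge2$ and curvature $c\ne0$,
then $\iota(\kappa_1)\equiv(1+u)\,T_{n,c}$ modulo $t$, where
$$T_{n,c}=\sum_{p=0}^{n-1}\binom{n-1}pu^pz^{cj_p^2}.$$
\item[(iii)] If moreover $n=2$, then
$\iota(\kappa_1)=(1+u)^2z^{c/4}Y(ct)-2cut$, where $Y\in\A$ is a universal
series with $Y(0)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
First let $X$ be the unit sphere and let $\gamma=g\in O(n+1)$ have a fixed set
of dimension $d$ and volume $V$. Put
$$F_p=e^{j_p^2t}\sum_{l\ge1}\chi_{p,l}(g)e^{-tx^2},\qquad F_{-1}=F_n=0 .$$
By the Hodge decomposition, $\Tr(g^*e^{-t\Delta_p})$ differs from $F_p+F_{p-1}$
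by a constant. The asymptotic series of this trace is the coefficient of $u^p$
in $V(4\pi t)^{-d/2}\kappa_g$. By \ref{sphere} and Lemma \ref{theta}, the
series of $F_p$ has the form
$$e^{j_p^2t}\,\Pi_p(t^{-1/2})+E_p,$$
where $\Pi_p$ is a polynomial without constant term and $E_p\in\E$. (The
finitely many exceptional values of $l$ contribute exponentials to $E_p$.) By
induction on $p$ we have $F_p=O(t^{-d/2})$, so $\deg\Pi_p\le d$. Multiply by
$t^{d/2}$. Since $\kappa_g$ contains only integral powers of $t$, we may discard
all half-integral powers, and what remains lies in $\E$. This proves (i) for
the unit sphere.

For $g=1$ we have $d=n$ and
$F_p\sim\binom{n-1}pV(4\pi t)^{-n/2}$. The terms $E_p$ and the constants are
multiplied by $t^{n/2}$, so they are discarded or are divisible by $t$. This
proves (ii) for the unit sphere. For $S^2$ we have
$Z=(1+u)^2e^{t/4}\sum_{l\ge0}(2l+1)e^{-t(l+1/2)^2}-2u$ and $\kappa_1\sim tZ$,
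which gives (iii).

Next let $\gamma$ permute $m$ unit spheres cyclically, and let $g$ be the
isometry that $\gamma^m$ induces on one of them. The trace of
$\gamma^*e^{-t\Delta_p}$ is zero unless $p=mq$, in which case it is
$\pm\Tr(g^*e^{-mt\Delta_q})$. Thus $\kappa_\gamma\in\E[u]$. If these factors
have curvature $c$, of either sign, the curvature tensor is multiplied by $c$
and remains parallel. By 1.1(ii) this replaces $t$ by $ct$ in $\kappa_\gamma$.

Finally, any $\gamma$ preserves the Euclidean factor, on which $\kappa_\gamma$
is independent of $t$, and permutes the other factors in cycles. The densities
are multiplicative, so (i) follows in general.
\end{proof}

\begin{lemma}\label{newton}
A product $(1+u)^a\prod_iT_{n_i,c_i}$ determines the pairs $(n_i,c_i)$ with
$n_i\ge3$, with their multiplicities.
\end{lemma}

\begin{proof}
Fix $\nu>0$, substitute $u=z^\nu U$, and take the coefficient of the lowest
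power of $z$. This \emph{initial form} is a polynomial in $U$, and the initial
form of a product is the product of the initial forms. That of $1+u$ is $1$. In
$T_{n,c}$ the term of index $p$ has exponent $cj_p^2+\nu p$.

If $c<0$, the exponent is strictly concave in $p$ and is smaller at $p=0$ than
at $p=n-1$. The initial form is then a constant. If $c>0$, the exponent is
strictly convex in $p$. The initial form is then a monomial, except when two
consecutive indices $b-1$ and $b$ tie for the minimum. This happens exactly when
$\nu=c(n-2b)$, and in that case the only non-zero root is $-b/(n-b)$.

Thus the product determines, with multiplicities, the collection of pairs
$$\Big(c_i(n_i-2b),\ \frac b{n_i-b}\Big),\qquad c_i>0,\quad 1\le b<n_i/2 .$$
If the collection is non-empty, choose a pair whose second entry is smallest.
It comes from $b=1$ and a largest $n_i$, so it determines this $n_i$ and the
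corresponding $c_i$. Delete the pairs contributed by that factor and repeat.
This recovers the factors with $c_i>0$ and $n_i\ge3$. Replacing $z$ by $z^{-1}$
recovers those with $c_i<0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\O=\Gamma\bs X$ and $M=\Gamma'\bs X'$, and let $\kappa$ and $\kappa'$ be
the densities $\kappa_1$ of $X$ and $X'$. By 1.1(iii) and \ref{two}, every
primary stratum of $\O$ has even codimension at least four. Since $X$ is
symmetric, each $\kappa_\gamma$ is constant along its stratum. The volumes of
$\O$ and $M$ agree, so \eqref{heat} gives
\begin{equation}\label{compare}
\kappa'=\kappa+\sum_{N,\gamma}w_N\,t^{k_N/2}\kappa_\gamma,
\qquad w_N>0,\quad k_N/2\in\{2,3,\dots\}.
\end{equation}
By Proposition \ref{dens}(i) we may apply $\iota$, and we obtain
\begin{equation}\label{cong}
\iota(\kappa')\equiv\iota(\kappa)\pmod{t^2}.
\end{equation}

Reduce \eqref{cong} modulo $t$. By Proposition \ref{dens}(ii) and Lemma
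\ref{newton}, $X$ and $X'$ have the same non-flat factors of dimension at least
three. Their common contribution to \eqref{cong} is non-zero modulo $t$, and
$\C[z^\R][u]$ is a domain, so we may cancel it.

What remains of $X$ is a product, of total dimension $m$ say, of a Euclidean
space and surfaces of curvatures $c_i\ne0$. Put $C=\sum c_i$. By Proposition
\ref{dens}(iii), its contribution modulo $t^2$ is
$$(1+u)^mz^{C/4}\Big(1+Y'(0)Ct-2yt\sum_ic_iz^{-c_i/4}\Big).$$
The constant term determines $C$, and the coefficient of $t$ then determines
$\sum c_iz^{-c_i/4}$. This sum determines the $c_i$ with their multiplicities.
Hence $X$ and $X'$ are isometric and $\kappa=\kappa'$.

The sum in \eqref{compare} therefore vanishes. At $u=0$ each of its terms has a
positive leading coefficient, by \eqref{lead}, so the sum is empty.
\end{proof}

\section{Examples showing the roles of the various degrees}

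\begin{nada}{\bf Curvature that imitates singularities to all orders.}
We show that the heat invariants on functions do not suffice for Theorem B. Let
$\P(c)$ be the five-dimensional real projective space of curvature $c$, and let
$g$ be the involution induced by $\mathrm{diag}(1,1,1,1,-1,-1)$. The eigenvalues
of $\P(c)$ on functions are $4c(m^2-1)$ for $m\ge1$. The eigenspace consists of
the harmonic polynomials of degree $2m-2$ and has dimension $(4m^4-m^2)/3$. The
trace of $g$ on it is $m^2$, as one sees from the generating function
$(1-w^2)/\det(1-wg)$. Put
$H_c=\frac{\sqrt\pi}2(4ct)^{-5/2}e^{4ct}$. By Poisson summation, up to
exponentially small errors,
$$\Tr e^{-t\Delta_0}=H_c\,(1-\tfrac23ct),\qquad
\Tr(g^*e^{-t\Delta_0})=H_c\cdot2ct .$$
Let $S^1_L$ be the circle of length $L$, let $L'=\frac12\,10^{5/2}L$, and define
$$\O=\big(\langle(g,g)\rangle\bs(\P(40)\times\P(1))\big)\times S^1_L,\qquad
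M=\P(25)\times\P(16)\times S^1_{L'} .$$
The orbifold $\O$ is connected and has a singular set of codimension four. The
volumes of $\O$ and $M$ agree. The exponential factors agree because
$40+1=25+16$. Finally,
$$(1-\tfrac{80}3t)(1-\tfrac23t)+(80t)(2t)=(1-\tfrac{50}3t)(1-\tfrac{32}3t).$$
Hence the heat traces of $\O$ and $M$ on functions differ by
$O(e^{-\epsilon/t})$ for some $\epsilon>0$. Taking products with flat tori gives
such pairs in every dimension $n\ge11$. This example does not answer the
question of \cite{GR}: for small $L$ the first positive eigenvalues of $\O$ and
$M$ are $12$ and $192$.
\end{nada}

\begin{nada}{\bf The intermediate degrees do not suffice.}
The following application of the method of Miatello and Rossetti \cite{MR} (see
also \cite{G2}) shows that degree zero cannot be omitted from Theorem A, even
if every intermediate degree is added. Let $n$ be an odd prime. Let $\Lambda$ be
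the lattice of integer vectors in the hyperplane $W=\{\sum x_i=0\}$ of $\R^n$,
and let $\sigma$ permute the coordinates cyclically. On the flat torus
$T=(\Lambda\bs W)\times(\Z\bs\R)$ consider the isometries
$$(w,r)\mapsto(\sigma w,r)\qquad\text{and}\qquad
(w,r)\mapsto(\sigma w,r+\tfrac1n),$$
both of order $n$. The quotient of $T$ by the first is a singular orbifold, and
the quotient by the second is a flat manifold. Every non-trivial power of either
isometry has a linear part $\gamma$ with $\det(1+u\gamma)=1+u^n$, so it has
trace zero on each eigenspace of $p$-forms with $0<p<n$. For these $p$, each
quotient therefore has the $p$-spectrum of $T$ with all multiplicities divided
by $n$. The two quotients are thus $p$-isospectral for $p=1,\dots,n-1$.
\end{nada}

\end{document}
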